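\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,times}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Gro}{\mathcal{O}}
\newcommand{\claw}{\xrightarrow{\mathcal{L}}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}

\title[Multiple isolation via a planted root]{Multiple isolation in recursive trees via a planted root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuba and Panholzer determined how many random cuts it takes to isolate the first $\ell$ nodes, the last $\ell$ nodes, or $\ell$ random nodes of a large random recursive tree. We give a short and self-contained proof of their three theorems, including the stable limit law for the root and the error terms for all moments. After an extra edge has been attached to the root, the sizes of the subtrees cut off from it are exactly the steps of a random walk stopped at level $n$. In each of the three cases the number of cuts is then compared with a passage time of this walk, whose rising factorial moments are given by an explicit integral.
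\end{abstract}

\maketitle

\section{Introduction}

The study of random cuts in trees goes back to Meir and Moon~\cite{MM70,MM74}. They asked how often one has to delete a random edge from the component of the root before the root stands alone. For a random recursive tree with $n$ nodes the answer is about $n/\log n$. Panholzer~\cite{Pan} estimated all moments of this number, and Drmota, Iksanov, M\"ohle and R\"osler~\cite{DIMR} showed that its fluctuations are stable. Iksanov and M\"ohle~\cite{IM} gave a second proof of the stable law, which combines a coupling to a random walk with Erickson's renewal theorem~\cite{Eri}. Janson~\cite{Jan} described the cuts as records of random edge weights, and Goldschmidt and Martin~\cite{GM} used exponential weights to link them to the Bolthausen--Sznitman coalescent.

\subsection{Node isolation in labelled trees}
A \emph{recursive tree} on a set of $n$ integer labels is a tree, rooted at the smallest label, in which labels increase away from the root. There are $(n-1)!$ of them, and a \emph{random recursive tree} is a uniformly chosen one. On $[n]=\{1,\dots,n\}$ it is obtained by letting each node $v\ge2$ choose its parent uniformly in $[v-1]$, independently of the other nodes.

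Suppose that some nodes are selected. A \emph{cut} deletes a uniformly chosen edge of the current forest, after which components without a selected node are thrown away. Cuts are made until no edge is left. For a random recursive tree on $[n]$ we denote the total number of cuts by
\begin{itemize}
\item $R_{n,\ell}$, if the selected nodes are $1,\dots,\ell$;
\item $L_{n,\ell}$, if they are $n+1-\ell,\dots,n$;
\item $Y_{n,\ell}$, if they form a uniform $\ell$-subset of $[n]$, independent of the tree.
\end{itemize}

Kuba and Panholzer~\cite{KP} found the limit laws of these variables and estimated the moments of the last two. They solve a family of differential equations for each variable and apply singularity analysis; for $R_{n,\ell}$ they build on the complex-analytic estimates of~\cite{DIMR}. The closest work to ours is the probabilistic treatment by Bertoin~\cite{Ber} and by Baur and Bertoin~\cite{BB}. There the beta laws are derived from the Gromov--Hausdorff--Prokhorov convergence of the cut-tree. In~\cite{BB} the stable law for $R_{n,\ell}$ is reduced to the case $\ell=1$, and so to Erickson's theorem, with the help of limit theorems for Yule processes and P\'olya urns. These arguments concern convergence in distribution. We know of no proof of the moment estimates other than that of~\cite{KP}.

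The proof below gives both the limit laws and the moment estimates, and needs none of these tools. Its random walk is that of Iksanov and M\"ohle, and we realize their coupling by attaching an extra edge to the root. Such planting is a familiar device, equivalent to cutting nodes in place of edges; see~\cite{Jan,ABBH,BB}. Its merit here is that the coupling ends when the extra edge is removed, at an exponential time that is \emph{independent of the tree and of its cuts}. For the first $\ell$ nodes, this lets a first moment bound take the place of Erickson's theorem. For the last $\ell$ nodes, the edges to their parents can play the role of the extra edge, so that this case follows from that of random nodes. The idea of locating random nodes along the sequence of cuts at the root comes from~\cite{Ber}.

\subsection{Notation}
The integers $\ell,s\ge1$ are fixed, and implied constants may depend on them and on other fixed exponents. We write $|P|$ for the number of nodes of a tree $P$, and $\claw$ for convergence in distribution. The following observation is used several times: if a variable bounded by $\Gro(n)$ is changed by $\Gro(1)$, or is conditioned on an event of probability $1-\Gro(1/n)$, then its $s$-th moment changes by $\Gro(n^{s-1})$.

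\subsection{Auxiliary results about probability distributions}
A variable $V$ with the law $\beta(\ell,1)$ satisfies $\P\{V\le x\}=x^\ell$ on $[0,1]$, and $\E(V^y)=\ell/(\ell+y)$ for $y\ge0$. Since $V$ is bounded, convergence of all moments to those of $V$ implies convergence in distribution.

We let $R^*$ be a stable variable with
\[
\E(e^{itR^*})=e^{it\log(it)}=e^{it\log|t|-\frac\pi2|t|}.
\]
This function is integrable, so $R^*$ has a continuous distribution function.

Finally, $\xi$ denotes a variable with $\P\{\xi=k\}=\frac1{k(k+1)}$ for $k\ge1$. Thus $\P\{\xi\ge k\}=1/k$, and
\begin{equation}\label{eq:phi}
\varphi(z):=\E(z^\xi)=1+\frac{(1-z)\log(1-z)}{z},\qquad |z|\le1,\ z\ne0,1.
\end{equation}

\subsection{Plan of the paper}
Section~\ref{sec:res} states the theorems. Section~\ref{sec:prel} constructs the random walk and computes the moments of its passage times. Sections~\ref{sec:first}, \ref{sec:last} and~\ref{sec:random} treat $R_{n,\ell}$, $L_{n,\ell}$ and $Y_{n,\ell}$, respectively.

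\section{Results}\label{sec:res}

The following are Theorems 1--3 of~\cite{KP}. In each of them $\ell\ge1$ is fixed and $n\to\infty$.

\begin{theorem}\label{thm:R}
With $a_n=\frac{n}{\log n}+\frac{n\log\log n}{\log^2n}$ and $b_n=\frac n{\log^2n}$, we have
\[
\frac{R_{n,\ell}-(\ell-1)-a_n}{b_n}\claw R^*.
\]
\end{theorem}

\begin{theorem}\label{thm:L}
For every integer $s\ge1$,
\[
\E(L_{n,\ell}^s)=\frac{\ell}{\ell+s}\cdot\frac{n^s}{\log^sn}+\Gro\Big(\frac{n^s}{\log^{s+1}n}\Big).
\]
In particular, $\frac{\log n}nL_{n,\ell}\claw\beta(\ell,1)$.
\end{theorem}

\begin{theorem}\label{thm:Y}
For every integer $s\ge1$,
\[
\E(Y_{n,\ell}^s)=\frac{\ell}{\ell+s}\cdot\frac{n^s}{\log^sn}+\Gro\Big(\frac{n^s}{\log^{s+1}n}\Big).
\]
In particular, $\frac{\log n}nY_{n,\ell}\claw\beta(\ell,1)$.
\end{theorem}

\section{Preliminaries}\label{sec:prel}

We \emph{plant} the tree by joining its root to an extra node $0$, which is never selected. Let $e_v$ be the edge from $v\in[n]$ to its parent, so that $e_1$ is the extra edge. Each edge is removed at its own standard exponential time, called its \emph{clock}. The clocks are independent of each other and of the tree, and $\zeta$ denotes the clock of $e_1$.

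An edge other than $e_1$ is \emph{counted} if, just before its removal, its component contains a selected node. The next counted edge is always uniform among the edges $e_v$, $v\ge 2$, that remain in such components. So the counted edges are the cuts of the isolation procedure. The clock $\zeta$ has no influence on them.

\subsection{Splitting probabilities}
The first lemma is the planted form of the splitting property of Meir and Moon~\cite{MM74}.

\begin{lemma}\label{lem:split}
Remove a uniformly chosen edge from a planted random recursive tree on $N$ labels, and let $P$ be the part separated from $0$. Then $|P|$ is distributed as $\min(\xi,N)$. Given the node set of $P$, the tree $P$ and the tree on the remaining labels, if any, are independent random recursive trees.
\end{lemma}

\begin{proof}
There are $N!$ equally likely pairs (tree, edge). With probability $1/N=\P\{\xi\ge N\}$ the extra edge is removed, and $P$ is the whole tree. A pair with $|P|=k<N$ is specified by three free choices. First, choose $k+1$ labels: the smallest is the node from which $P$ hangs, and the others are the nodes of $P$. Then choose a recursive tree on the nodes of $P$, and one on the other $N-k$ labels. This proves the second assertion, and shows that
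\[
\P\{|P|=k\}=\binom N{k+1}\frac{(k-1)!\,(N-k-1)!}{N!}=\frac1{k(k+1)}.\qedhere
\]
\end{proof}

\subsection{The random walk}
Whenever an edge is removed from the component of $0$, a subtree falls off. We call these subtrees, taken at the moment they fall, the \emph{pieces} $P_1,P_2,\dots$. Their node sets partition $[n]$. The last piece contains node $1$ and falls at time $\zeta$.

For independent copies $\xi_1,\xi_2,\dots$ of $\xi$, put
\[
S_m=\xi_1+\dots+\xi_m,\qquad \nu(k)=\min\{m:S_m\ge k\},\qquad \nu=\nu(n).
\]
Note that $\nu(k)\le k$.

\begin{prop}\label{prop:walk}
The walk can be coupled with the tree and the clocks so that:
\begin{enumerate}
\item[(a)] there are $\nu$ pieces, and $|P_i|=\min(\xi_i,n-S_{i-1})$ for $i\le\nu$;
\item[(b)] given the walk and the node sets of all pieces, each piece is a random recursive tree whose edges are afterwards removed in uniformly random order.
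\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $P_1,\dots,P_{i-1}$ leave $N\ge1$ labels. By Lemma~\ref{lem:split} and the lack of memory of the clocks, $|P_i|$ is conditionally distributed as $\min(\xi,N)$. If $|P_i|<N$, set $\xi_i=|P_i|$. Otherwise draw $\xi_i$ from the law of $\xi$ given $\xi\ge N$, and continue the walk with fresh copies of $\xi$. Each $\xi_i$ has the law of $\xi$ given the earlier steps, and (a) holds. The pieces after $P_i$ are determined by the remaining tree and its residual clocks. Given the node sets of $P_1,\dots,P_i$, these are independent of $P_i$ and its residual clocks, which gives (b).
\end{proof}

\subsection{Moments of the passage times}
For $s=1$, the generating function and the integral in the next proof are known from the hitting probabilities of the Bolthausen--Sznitman coalescent; see~\cite{Hen,KM}.

\begin{lemma}\label{lem:mom}
Let $V$ be independent of the walk, and either equal to $1$ or of law $\beta(\ell,1)$. Then
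\[
\E\big(\nu(\lceil nV\rceil)^s\big)=\E(V^s)\frac{n^s}{\log^sn}+\Gro\Big(\frac{n^s}{\log^{s+1}n}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:phi} we have $\frac1{1-\varphi(z)}=\int_0^1(1-z)^{-x}dx$ for $0<z<1$. Since $m<\nu(k)$ means $S_m<k$, we also have $\binom{\nu(k)+s-1}{s}=\sum_{m\ge0}\binom{m+s-1}{s-1}\mathbf 1_{\{S_m<k\}}$. Writing $y=x_1+\dots+x_s$, we get
\[
\sum_{k\ge1}\E\binom{\nu(k)+s-1}{s}z^{k-1}=\frac1{(1-z)(1-\varphi(z))^s}=\int_{[0,1]^s}(1-z)^{-1-y}\,dx,
\]
and hence
\[
\E\big(\nu(k)(\nu(k)+1)\cdots(\nu(k)+s-1)\big)=s!\int_{[0,1]^s}\frac{\Gamma(k+y)}{\Gamma(k)\,\Gamma(1+y)}\,dx .
\]
Take $k=\lceil nV\rceil\le n$. The product on the left is $\nu(k)^s+\Gro(n^{s-1})$. By Stirling's formula, $\Gamma(k+y)/\Gamma(k)=k^y(1+\Gro(1/k))=(nV)^y+\Gro(n^{s-1})$, uniformly for $0\le y\le s$. Averaging over $V$ yields
\[
\E\big(\nu(\lceil nV\rceil)^s\big)=\int_{[0,1]^s}h(y)\,n^y\,dx+\Gro(n^{s-1}),\qquad h(y)=\frac{s!\,\E(V^y)}{\Gamma(1+y)}.
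\]
The function $h$ is smooth on $[0,s]$, so $h(y)=\E(V^s)+\Gro\big(\sum_j(1-x_j)\big)$. The claim follows from $\int_0^1n^xdx=\frac{n-1}{\log n}$ and $\int_0^1(1-x)n^xdx\le\frac n{\log^2n}$.
\end{proof}

\section{Isolating the nodes \texorpdfstring{$1,\dots,\ell$}{1,...,l}}\label{sec:first}

\subsection{Comparison with the passage time}
Fix $\varepsilon>0$, and let $K$ be the number of nodes connected to at least one of $1,\dots,\ell$ at time $\varepsilon$. For $i\ge\ell$, node $i+1$ is such a node exactly if its parent is one and $e_{i+1}$ is still present. The latter has probability $p=e^{-\varepsilon}$. Adding the nodes one at a time, we find
\[
\E(K)=\ell\prod_{i=\ell}^{n-1}\Big(1+\frac pi\Big)\le e\ell n^p=o(b_n).
\]

The first $\nu-1$ pieces are cut from the component of node $1$, so $R_{n,\ell}\ge\nu-1$. With probability $e^{-\ell\varepsilon}$ the edges $e_1,\dots,e_\ell$ are all present at time $\varepsilon$. In that case all selected nodes are still connected to $0$, so at most $\nu-1$ edges have been counted by then. At most $K$ edges are counted later. Thus, for every $\delta>0$,
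\[
\P\{R_{n,\ell}-(\nu-1)>\delta b_n\}\le1-e^{-\ell\varepsilon}+\frac{\E(K)}{\delta b_n}.
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that
\begin{equation}\label{eq:Rnu}
(R_{n,\ell}-\nu)/b_n\to0\quad\text{in probability.}
\end{equation}

\subsection{Establishing the weak limit law}
The remaining step is the standard inversion, as in~\cite{IM}.

\begin{proof}[Proof of Theorem~\ref{thm:R}]
For fixed $t\ne0$ and $m\to\infty$, formula \eqref{eq:phi} gives
\[
\varphi(e^{-it/m})=1+\frac{it}m\log\frac{it}m+\Gro\Big(\frac{\log m}{m^2}\Big).
\]
Hence $e^{it\log m}\varphi(e^{-it/m})^m\to e^{it\log(it)}$, that is, $\log m-S_m/m\claw R^*$.

Now fix $x\in\mathbb R$ and let $m=\lfloor a_n+xb_n\rfloor$. Then $\log m=\log n-\log\log n+o(1)$ and $n/m=\log n-\log\log n-x+o(1)$. Therefore
\[
\P\{\nu\le a_n+xb_n\}=\P\{S_m\ge n\}=\P\{\log m-S_m/m\le x+o(1)\}\to\P\{R^*\le x\}.
\]
Together with \eqref{eq:Rnu} this proves the theorem.
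\end{proof}

\section{Isolating the nodes \texorpdfstring{$n+1-\ell,\dots,n$}{n+1-l,...,n}}\label{sec:last}

The parents of the last $\ell$ nodes are essentially independent and uniform. So we begin by selecting nodes $u_1,\dots,u_\ell$ uniformly from $[n]$, independently of each other and of everything else. Let $Z(t)$ be the number of counted edges removed strictly before time $t$, and let $Z=Z(\infty)$.

\subsection{Comparison with the passage time}
List the nodes piece by piece, in increasing order within each piece. By Proposition~\ref{prop:walk}(a), the node in position $k$ belongs to $P_{\nu(k)}$. The positions of $u_1,\dots,u_\ell$ are independent, uniform on $[n]$, and independent of the walk. Their maximum $M$ is therefore distributed as $\lceil nV\rceil$ with $V$ of law $\beta(\ell,1)$. The last piece containing a selected node has index $D=\nu(M)\le\nu$.

Let $B_j$ be the number of edges removed from the component of $u_j$ after the piece containing $u_j$ has fallen. Then
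\begin{equation}\label{eq:sandwich}
D-1\le Z(\zeta)\le Z\le D+B_1+\dots+B_\ell .
\end{equation}
Indeed, the edges that cut off $P_1,\dots,P_{D-1}$ are counted and are removed before $\zeta$. Conversely, a counted edge either cuts off one of $P_1,\dots,P_D$, or lies in a fallen piece and contributes to some $B_j$.

\subsection{Asymptotics of the moments}
Lemma~\ref{lem:mom} gives the moments of $D$. It remains to control the $B_j$. We use the function $f(k)=k/(1+\log k)$, which is increasing for $k\ge1$.

\begin{lemma}\label{lem:err}
For fixed integers $r\ge0$ and $q\ge1$ we have $\E(\nu^rB_1^q)=\Gro\big(f(n)^{r+q}/\log n\big)$.
\end{lemma}

\begin{proof}
Put $c_n=\max_{k\le n}\E(Y_{k,1}^q)/f(k)^q$ and $g(k)=\min(k,n)\,f(\min(k,n))^q$. Given the walk and the node sets of the pieces, $u_1$ lies in $P_i$ with probability $|P_i|/n$. In that case $B_1$ is distributed as $Y_{|P_i|,1}$, by Proposition~\ref{prop:walk}(b). Since $|P_i|\le\min(\xi_i,n)$,
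\[
\E(\nu^rB_1^q)\le\frac{c_n}n\sum_{i\ge1}\E\big(\nu^r\mathbf 1_{\{\nu\ge i\}}\,g(\xi_i)\big).
\]
Let $\nu_i$ be the passage time to level $n$ of the walk with its $i$-th step deleted. It is distributed as $\nu$ and independent of $\xi_i$. Moreover $\nu\le\nu_i+1$, and $\{\nu\ge i\}=\{S_{i-1}<n\}=\{\nu_i\ge i\}$. So the sum is at most $\E(\nu(\nu+1)^r)\,\E(g(\xi))$. The first factor is $\Gro(f(n)^{r+1})$ by Lemma~\ref{lem:mom}. The second is
\[
\sum_{k<n}\frac{f(k)^q}{k+1}+f(n)^q\le f(n)^{q-1}\sum_{k<n}\frac1{1+\log k}+f(n)^q=\Gro(f(n)^q).
\]
Consequently, with a constant $C$ depending only on $r$ and $q$,
\begin{equation}\label{eq:boot}
\E(\nu^rB_1^q)\le C\,c_n\,\frac{f(n)^{r+q}}{1+\log n}.
\end{equation}

This inequality also shows that $c_n$ is bounded. For $\ell=1$ the variable $Z$ is distributed as $Y_{n,1}$, and $Z^q\le2^q(\nu^q+B_1^q)$ by \eqref{eq:sandwich}. Lemma~\ref{lem:mom} and \eqref{eq:boot} with $r=0$ then give a constant $C'$ such that $\E(Y_{n,1}^q)/f(n)^q\le C'+c_n/2$ for all large $n$. Hence $c_n\le\max(c_{n-1},2C')$ for all large $n$, and the lemma follows from \eqref{eq:boot}.
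\end{proof}

\begin{prop}\label{prop:Z}
Both $\E(Z^s)$ and $\E(Z(\zeta)^s)$ are equal to $\frac{\ell}{\ell+s}\cdot\frac{n^s}{\log^sn}+\Gro\big(\frac{n^s}{\log^{s+1}n}\big)$.
\end{prop}

\begin{proof}
The pairs $(\nu,B_j)$ all have the same law, and $(\sum_jB_j)^q\le\ell^{q-1}\sum_jB_j^q$. Since $D\le\nu\le n$, taking $s$-th powers in \eqref{eq:sandwich} gives
\[
\E(D^s)-sn^{s-1}\le\E(Z(\zeta)^s)\le\E(Z^s)\le\E(D^s)+\sum_{q=1}^s\binom sq\ell^q\,\E(\nu^{s-q}B_1^q).
\]
Now apply Lemma~\ref{lem:mom} to $\E(D^s)$ and Lemma~\ref{lem:err} to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
It suffices to prove the estimate with $L_{n+\ell,\ell}$ in place of $L_{n,\ell}$, as this shift changes the main term by $\Gro(n^{s-1})$. With probability $1-\Gro(1/n)$ the nodes $n+1,\dots,n+\ell$ all have their parents in $[n]$. Let $L$ be the number of cuts conditioned on this event, so that $\E(L_{n+\ell,\ell}^s)=\E(L^s)+\Gro(n^{s-1})$. Under the conditioning the parents $u_1,\dots,u_\ell$ are independent, uniform on $[n]$, and independent of the random recursive tree on $[n]$. Define $Z(t)$ from this tree and these parents, and let $\zeta_j$ be the clock of $e_{n+j}$.

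An edge of the tree on $[n]$ is connected to the leaf $n+j$ only if it is connected to $u_j$, and before time $\zeta_j$ the converse holds as well. Thus
\[
\min_jZ(\zeta_j)\le L\le Z+\ell,\qquad\text{and so}\qquad Z^s-\sum_{j=1}^\ell\big(Z^s-Z(\zeta_j)^s\big)\le L^s\le(Z+\ell)^s.
\]
Like $\zeta$, each $\zeta_j$ is a standard exponential variable independent of the process $Z(\cdot)$. Hence $\E(Z(\zeta_j)^s)=\E(Z(\zeta)^s)$, and Proposition~\ref{prop:Z} gives $\E(L^s)=\E(Z^s)+\Gro(n^s/\log^{s+1}n)$. This is the required estimate. The limit law follows by the method of moments.
\end{proof}

\section{Isolating randomly selected nodes}\label{sec:random}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
The independent uniform nodes $u_1,\dots,u_\ell$ are distinct with probability $1-\Gro(1/n)$. Conditioned on this event they form a uniform $\ell$-subset of $[n]$, and $Z$ has the law of $Y_{n,\ell}$. Hence $\E(Y_{n,\ell}^s)=\E(Z^s)+\Gro(n^{s-1})$. Proposition~\ref{prop:Z} gives the moment estimate, and the method of moments gives the limit law.
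\end{proof}

\end{document}
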